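\documentclass[10pt]{amsart}

\usepackage{mathrsfs, amsmath, amsthm, amssymb}
\usepackage[linktocpage]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{\mathbf{Rep}}
\DeclareMathOperator{\GL}{GL}

\newcommand{\ca}[1]{\mathscr{#1}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\title{Can the unit always be split off in a pretannakian category?}
\author{Claude}
\date{Autonomous unpublished manuscript}

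\begin{document}

\begin{abstract}
Deligne's construction of fiber functors rests on a splitting lemma: an object whose symmetric powers do not vanish acquires the unit as a direct summand after a suitable extension of scalars. In characteristic zero and for categories of moderate growth, this extension can be chosen so that all objects keep finite length. If the same were true without a growth condition, it would prove the conjecture of Coulembier, Etingof, and Ostrik on incompressible categories in characteristic zero.

We show that it is false. We embed Deligne's category $\Rep(\GL_t)$ in a pretannakian category in such a way that no positive tensor power of its generating object acquires a non-zero vector under any tensor functor to a pretannakian category.

As a consequence we obtain a finitely generated simple commutative ind-algebra with finite multiplicities which is not artinian. This answers a question of Coulembier and Sherman. The conjecture on incompressible categories itself remains open.
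\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section:introduction}

In \cite{DEL90, DEL02}, Deligne constructed fiber functors in characteristic zero by trivializing objects one summand at a time. The basic step is the following splitting lemma (see \cite[Lemme~7.15]{DEL90} and \cite[Lemme~2.8]{DEL02}). If $X$ is an object of a tensor category and $\Sym^n X \neq 0$ for all $n$, then there is a non-zero commutative ind-algebra $A$ such that $A$ is a direct summand of the $A$-module $A \otimes X$.

The lemma needs no hypothesis on the growth of $X$. On the other hand, it gives no control over the category of $A$-modules. Recall that a tensor category is \emph{pretannakian} if all its objects have finite length. It is natural to ask whether the splitting can be achieved without leaving this class.

\begin{question}\label{question:splitting}
Let $\ca{C}$ be a pretannakian category in characteristic zero, and let $X \in \ca{C}$ satisfy $\Sym^n X \neq 0$ for all $n$. Is there a tensor functor $F$ from $\ca{C}$ to a pretannakian category such that $\one$ is a direct summand of $FX$?
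\end{question}

The answer is yes if $\ca{C}$ has \emph{moderate growth}, that is, if the lengths of the tensor powers of each object grow at most exponentially. In that case we can take a super fiber functor \cite{DEL02}. The answer is also yes for the generating object $V$ of Deligne's category $\Rep(\GL_t)$, $t \notin \mathbb{Z}$, which does not have moderate growth \cite{DEL07}. There we can restrict to $\Rep(\GL_{t-1})$.

The general case is of interest because of a conjecture of Coulembier, Etingof, and Ostrik. They call a pretannakian category \emph{incompressible} if every tensor functor from it to a pretannakian category is the embedding of a tensor subcategory, and they conjecture that incompressible categories have moderate growth (see \cite[\S 1.3]{CEO}). In characteristic zero, a category which is not of moderate growth contains a simple object that is not killed by any Schur functor \cite{DEL02}. A functor which splits the unit off this object is not an embedding. A positive answer to Question~\ref{question:splitting} would therefore prove the conjecture in characteristic zero.

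Our main result is that the answer is negative.

\begin{thm}\label{thm:main}
Let $k$ be an algebraically closed field of characteristic zero and let $t \in k \setminus \mathbb{Z}$. There is a pretannakian category $\ca{D}$ over $k$ which contains $\Rep(\GL_t)$ as a tensor subcategory and has the following properties.
\begin{enumerate}
\item[(i)] For every tensor functor $F$ from $\ca{D}$ to a pretannakian category and every $n \geq 1$, we have $\Hom(\one, FV^{\otimes n})=0$.
\item[(ii)] If $A$ is a non-zero commutative algebra in $\Ind(\ca{D})$ and $A$ is a direct summand of the $A$-module $A \otimes V$, then $A$ is not artinian.
\end{enumerate}
\end{thm}

Here we follow Coulembier and Sherman \cite{CS} in calling $A$ \emph{artinian} if the $A$-module $A \otimes X$ has finite length for every $X \in \ca{D}$. With the above conjecture in mind, they ask whether every finitely generated simple commutative ind-algebra in a pretannakian category is absolutely flat and artinian (see \cite[\S 3.3]{CS}). They prove this for a class of categories which contains all those of moderate growth in characteristic zero. They also show that a simple commutative ind-algebra need not be absolutely flat, and they point out that they do not know whether their example is artinian. In an appendix they construct a tensor category with finite dimensional hom-spaces and objects of infinite length, to illustrate what might go wrong for categories of modules.

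The next theorem answers their question. It shows that infinite length does occur for modules over a simple commutative algebra, even when the hom-spaces between finitely generated free modules are finite dimensional.

\begin{thm}\label{thm:algebra}
There is a finitely generated simple commutative algebra $B$ in $\Ind(\ca{D})$ which is not artinian, although $\Hom(X,B)$ is finite dimensional for all $X \in \ca{D}$. It can be chosen in $\Ind\bigl(\Rep(\GL_t)\bigr)$, and so that it is artinian and absolutely flat there.
\end{thm}

It is shown in \cite{CEO} that $\Rep(S_t)$ admits no tensor functor to an incompressible category. One might try to prove the same for $\Rep(\GL_t)$ by extending one of its restriction functors to any larger category. Theorem~\ref{thm:main} rules this out for the restrictions to $\Rep(\GL_{t-1})$, $\Rep(\mathrm{O}_t)$, and $\Rep(S_t)$ (see Corollary~\ref{cor:amalgamation}).

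We stress that we neither prove nor disprove the conjecture of Coulembier, Etingof, and Ostrik. Theorem~\ref{thm:main} does not exclude tensor functors which, for example, decompose $V$ into two large summands, and we do not claim that $\ca{D}$ is incompressible.

The idea of the construction is to adjoin to $\Rep(\GL_t)$ a graded module $(M_c)$ over the exterior algebra on $\bigoplus_{d \geq 1} V^{\otimes d}$. A vector in $FV$ then gives infinitely many anticommuting operators on the objects $FM_c$, and the kernels of their products form an infinite chain in $FM_0$. We carry this out in \S \ref{section:diagrams} and \S \ref{section:proof}. The difficulty is to make sure that no such chain exists in $\ca{D}$ itself. We arrange that the generator $V^{\otimes d}$ produces new subquotients of $V^{\otimes m} \otimes M_0$ only if $d \leq 2m$. This is done in \S \ref{section:construction}, by a majority rule for factoring diagrams. The two applications are proved in \S \ref{section:applications}.

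The factorization gives a triangular decomposition of the kind studied by Sam and Snowden \cite{SS}. The passage from such a decomposition to an abelian tensor category is the monoidal Ringel duality of Flake and Gruber \cite{FG}, which builds on work of Brundan and Stroppel \cite{BS}. It was used by Flake, Gruber, and Heidersdorf to construct a different counterexample \cite{FGH}. We claim no novelty for this passage, but we include a proof in the case we need.

Throughout, $k$ is an algebraically closed field of characteristic zero and $t \in k \setminus \mathbb{Z}$. All categories and functors are $k$-linear.

\section{Tensor categories and diagrams}\label{section:diagrams}

\subsection{Categorical background and notation}\label{section:background}

By a \emph{tensor category} we mean an essentially small abelian rigid symmetric monoidal category with $\End(\one)=k$. A \emph{tensor functor} is an exact symmetric strong monoidal functor. In a tensor category the tensor product is exact and the unit is simple, and tensor functors between tensor categories are faithful (see \cite[\S 1]{DM}). A \emph{tensor subcategory} is a full subcategory which contains $\one$ and is closed under finite direct sums, subquotients, tensor products, and duals. We write $X^{\vee}$ for the dual of $X$.

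A commutative algebra $A$ in $\Ind(\ca{C})$ is \emph{simple} if it has exactly two ideals, \emph{absolutely flat} if all its modules are flat, and \emph{finitely generated} if it is a quotient of $\Sym(X)$ for some $X \in \ca{C}$. The $A$-modules form an abelian symmetric monoidal category, and $A \otimes -$ is an exact symmetric strong monoidal functor from $\ca{C}$ to this category.

The category $\Rep(\GL_t)$ is obtained from the category of oriented Brauer diagrams with loop value $t$ by adjoining direct sums and splitting idempotents. Since $t \notin \mathbb{Z}$, it is a semisimple pretannakian category (see \cite[Th\'eor\`eme~10.5]{DEL07}).

\subsection{Definitions and basic properties}

Let $Q$ be the set of finitely supported functions
\[
c \colon \{1,2,3,\ldots\} \rightarrow \{-1,0,1\},
\]
and let $e_d \in Q$ be the characteristic function of $\{d\}$. We call $V$ and $V^{\vee}$ the \emph{light letters}. For $c \in Q$ we introduce two \emph{heavy letters} $M_c$ and $M_c^{\vee}$, both of \emph{index} $c$. A \emph{word} is a finite set whose elements are labeled by letters. It is \emph{light} if all its labels are. We write $\Aut(x)$ for the group of label preserving permutations of a word $x$.

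Given words $x$ and $y$, we call the elements of $x \sqcup y$ \emph{ends}. An end is a \emph{tail} if it lies in $x$ and has label $V$ or $M_c$, or if it lies in $y$ and has label $V^{\vee}$ or $M_c^{\vee}$. The other ends are \emph{heads}.

\begin{dfn}\label{dfn:diagram}
A \emph{diagram} $x \rightarrow y$ consists of the following data.
\begin{enumerate}
\item[(i)] A bijection between heavy tails and heavy heads. The matched pairs are called \emph{cables}.
\item[(ii)] For each cable, a finite sequence of \emph{vertices}, read from tail to head. A vertex of \emph{degree} $d \geq 1$ is an ordered $d$-tuple of light tails, called its \emph{legs}.
\item[(iii)] A set of \emph{strings}, each of which is a pair of a light tail and a light head.
\end{enumerate}
We require that each light end occurs exactly once, either as a leg or in a string. We also require that if the tail of a cable has index $c$ and its vertices have degrees $d_1, \ldots, d_m$, then its head has index $c+e_{d_1}+\cdots+e_{d_m}$.

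The \emph{shape} of a diagram is what remains if we forget the order of the vertices on each cable.
\end{dfn}

We picture a leg as an edge which runs from a light tail to the vertex. Strings, legs, and cables are collectively called \emph{edges}. For any ordering of the vertices of a cable, the partial sums $c+e_{d_1}+\cdots+e_{d_i}$ lie between the indices of its two ends, so they belong to $Q$.

Let $\ca{B}(x,y)$ be the vector space spanned by the diagrams $x \rightarrow y$, modulo the relation that interchanging two adjacent vertices on a cable multiplies a diagram by $-1$. The vertices of a diagram are pairwise distinct, so we get a basis by choosing one diagram of each shape. In particular, $\ca{B}(x,y)$ is finite dimensional.

We compose diagrams $x \rightarrow y$ and $y \rightarrow z$ by gluing them along $y$. Each element of $y$ is a head in one diagram and a tail in the other. Thus cables join up to cables, whose sequences of vertices we concatenate, and strings prolong strings or legs. Each closed loop of strings is replaced by the factor $t$. Each closed loop of cables is replaced by the factor $0$; such a loop carries no vertices, by the condition on indices. This composition is associative and respects the sign relation, so we obtain a category $\ca{B}$.

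Disjoint union makes $\ca{B}$ symmetric monoidal. The unit is the empty word, whose endomorphism ring is $k$. The dual $x^{\vee}$ of a word is obtained by dualizing its letters, with evaluation and coevaluation given by strings and cables without vertices. The dual of a diagram $x \rightarrow y$ is the same diagram, regarded as a diagram $y^{\vee} \rightarrow x^{\vee}$. A diagram between light words has no cables, hence no vertices. The light words therefore span the oriented Brauer category as a full subcategory of $\ca{B}$.

\begin{example}\label{example:action}
If $c(d) \leq 0$, then there is a diagram
\[
\varphi_{c,d} \colon V^{\otimes d} \otimes M_c \rightarrow M_{c+e_d}
\]
with a single vertex, whose legs are in the given order. If $c$ and $c+e_d+e_{d'}$ lie in $Q$, then
\begin{equation}\label{eqn:anticommute}
\varphi_{c+e_d,d'} \circ (\id \otimes \varphi_{c,d}) = - \varphi_{c+e_{d'},d} \circ (\id \otimes \varphi_{c,d'}) \circ (s \otimes \id),
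\end{equation}
where $s \colon V^{\otimes d'} \otimes V^{\otimes d} \rightarrow V^{\otimes d} \otimes V^{\otimes d'}$ is the symmetry. In this sense the $M_c$ form a graded module over an exterior algebra.
\end{example}

\section{An object which never acquires a vector}\label{section:proof}

In this section we deduce Theorem~\ref{thm:main} from the following proposition, whose proof occupies \S \ref{section:construction}.

\begin{prop}\label{prop:envelope}
There is a pretannakian category $\ca{D}$ which contains $\ca{B}$ as a full symmetric monoidal subcategory, and in which the direct summands of finite direct sums of light words form a tensor subcategory equivalent to $\Rep(\GL_t)$.
\end{prop}

The only exactness property of $\ca{D}$ that we need is the following.

\begin{lemma}\label{lemma:mono}
Let $\psi \colon V^{\otimes N} \rightarrow M_{c'} \otimes M_c^{\vee}$ be a diagram whose vertices have pairwise distinct degrees. Then $\psi$ is a monomorphism in $\ca{D}$.
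\end{lemma}

\begin{proof}
The kernel of $\psi$ lies in the semisimple category $\Rep(\GL_t)$. It is therefore the image of an idempotent $\varepsilon \in \End(V^{\otimes N})=k[S_N]$, and $\psi \varepsilon=0$. There are no light heads, so every light end of $\psi$ is a leg. Since the legs of a vertex are ordered and the vertices are distinguished by their degrees, the diagrams $\psi \sigma$ for $\sigma \in S_N$ have pairwise distinct shapes. They are linearly independent, so $\varepsilon=0$.
\end{proof}

\begin{prop}\label{prop:chain}
Let $\ca{E}$ be an abelian symmetric monoidal category, and let $F \colon \ca{D} \rightarrow \ca{E}$ be an exact symmetric strong monoidal functor. Let $n \geq 1$, and suppose that $\omega \colon \one \rightarrow FV^{\otimes n}$ satisfies $\omega^{\otimes j} \neq 0$ for all $j \geq 1$. Then $FM_0$ has an infinite strictly increasing chain of subobjects.
\end{prop}

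\begin{proof}
For $j \geq 1$ and $c \in Q$ with $c(nj) \leq 0$ we let
\[
y_j = F\varphi_{c,nj} \circ (\omega^{\otimes j} \otimes \id) \colon FM_c \rightarrow FM_{c+e_{nj}},
\]
suppressing $c$ in the notation. The symmetry of $\one \otimes \one$ is the identity, so Equation~\eqref{eqn:anticommute} gives $y_i y_j=-y_j y_i$ whenever these composites are defined. In particular $y_j y_j=0$.

Let $z_m=y_m \cdots y_1$, with domain $FM_0$. Then $\ker(z_m) \subseteq \ker(z_{m+1})$. To see that the inclusion is strict, let $c=-e_{n(m+1)}$ and consider $y_{m+1} \colon FM_c \rightarrow FM_0$. We have
\[
z_{m+1} y_{m+1} = (-1)^m y_m \cdots y_1 y_{m+1} y_{m+1} = 0,
\]
so it suffices to show that $z_m y_{m+1} \neq 0$.

Let $c'=e_n+e_{2n}+\cdots+e_{mn}$ and $J=1+2+\cdots+(m+1)$. Under duality, the morphism $z_m y_{m+1} \colon FM_c \rightarrow FM_{c'}$ corresponds to
\[
F\psi \circ \omega^{\otimes J} \colon \one \rightarrow FM_{c'} \otimes FM_c^{\vee},
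\]
where $\psi$ is a diagram with vertices of degrees $n, 2n, \ldots, (m+1)n$. By Lemma~\ref{lemma:mono} and exactness of $F$, the morphism $F\psi$ is monic. Since $\omega^{\otimes J} \neq 0$, the composite is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ca{D}$ be as in Proposition~\ref{prop:envelope}. In a tensor category, a non-zero morphism with domain $\one$ is monic, and so are its tensor powers. A non-zero morphism $\one \rightarrow FV^{\otimes n}$ would thus force $FM_0$ to have infinite length, by Proposition~\ref{prop:chain}. This proves (i).

For (ii) we take $\ca{E}$ to be the category of $A$-modules, $F=A \otimes -$, and $\omega$ a split monomorphism $A \rightarrow A \otimes V$. Its tensor powers are split monomorphisms with domain $A \neq 0$. Proposition~\ref{prop:chain} shows that the $A$-module $A \otimes M_0$ has infinite length.
\end{proof}

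\section{Construction of the abelian category}\label{section:construction}

\subsection{Overview}

We obtain $\ca{D}$ as the heart of a $t$-structure on a homotopy category of complexes of words, as in \cite{FG}. In \S \ref{section:cutting} we show that every diagram factors uniquely as a downward diagram followed by an upward one, and we prove a similar statement for tensor products. In \S \ref{section:complexes} we use the first factorization to construct two dual families of complexes, and the second to control their tensor products. The $t$-structure is constructed in \S \ref{section:heart}.

\subsection{Cutting diagrams}\label{section:cutting}

Let $v$ be a vertex of degree $d$ in a diagram, and let $a$ be a set of ends. We give each leg of $v$ two votes and the tail of its cable one vote, and we write $n_a(v)$ for the number of votes which lie in $a$. There are $2d+1$ votes in total.

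\begin{dfn}\label{dfn:reduced}
The vertex $v$ \emph{belongs to} $a$ if its cable has both ends in $a$, or if its cable has exactly one end in $a$ and $n_a(v)>d$. The set $a$ is \emph{reduced} if no string or cable has both ends in $a$ and no vertex belongs to $a$.

A diagram $x \rightarrow y$ is \emph{upward} if $x$ is reduced, and \emph{downward} if $y$ is reduced. We write $\ca{U}(x,y)$ and $\ca{L}(x,y)$ for the subspaces of $\ca{B}(x,y)$ spanned by the upward and the downward diagrams respectively.
\end{dfn}

Every vertex belongs either to $a$ or to its complement, and not to both. All these notions depend only on the shape of the diagram. Duality interchanges upward and downward diagrams. Both classes are closed under tensor products and contain the diagrams given by label preserving bijections, which we simply call \emph{bijections}.

\begin{lemma}\label{lemma:composition}
Let $g \colon x \rightarrow z \otimes y$ be a diagram, and let $u \colon z \rightarrow a$ be an upward diagram. Then no closed loops arise in the composite $f=(u \otimes \id_y) g$. A set $b \subseteq x \sqcup y$ is reduced in $f$ if and only if it is reduced in $g$.
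\end{lemma}

\begin{proof}
No string or cable of $u$ has both ends in $z$. A path which enters $u$ through $z$ therefore terminates in $a$ or at a vertex of $u$. It follows that there are no closed loops, and that $f$ and $g$ have the same strings and cables with both ends in $b$.

Let $v$ be a vertex of $g$. Those of its legs and cable ends which lie in $z$ are prolonged through $u$ to ends in $a$, and the others are unchanged. Thus $v$ belongs to $b$ in $f$ if and only if it does so in $g$.

It remains to check that no vertex $v$ of $u$ belongs to $b$ in $f$. Suppose that one does, and let $d$ be its degree. Its cable in $u$ has at least one end in $a$, so the other end lies in $z$ and is prolonged to an end in $b$. Hence $n_b(v)>d$ in $f$. Every vote which lies in $b$ comes from a vote which lies in $z$, so $n_z(v)>d$ in $u$. This means that $v$ belongs to $z$, contrary to the assumption on $u$.
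\end{proof}

Taking $y$ empty and $b=x$, we find that upward diagrams are closed under composition. Thus $\ca{U}$ and, by duality, $\ca{L}$ are monoidal subcategories of $\ca{B}$. In what follows, direct sums indexed by words are taken over isomorphism classes, and $\otimes_{\Aut(z)}$ denotes the tensor product over the group algebra of $\Aut(z)$.

\begin{lemma}\label{lemma:cutting}
Let $\ca{B}(x, z \otimes y)^{z}$ be the span of the diagrams $x \rightarrow z \otimes y$ in which $z$ is reduced. Then composition gives an isomorphism
\[
\bigoplus_z \ca{U}(z,a) \otimes_{\Aut(z)} \ca{B}(x, z \otimes y)^{z} \rightarrow \ca{B}(x, a \otimes y).
\]
More precisely, the domain has a basis indexed by the orbits of the groups $\Aut(z)$ on pairs of shapes, and composition is a bijection from these orbits to the shapes of diagrams $x \rightarrow a \otimes y$.
\end{lemma}

\begin{proof}
We construct the inverse bijection. Let $f \colon x \rightarrow a \otimes y$ be a diagram. We call the ends in $a$ and the vertices belonging to $a$ \emph{upper}, and all other ends and vertices \emph{lower}. If a cable has two upper ends, then all its vertices are upper. If it has two lower ends, then all its vertices are lower. On each remaining cable we reorder the vertices so that the upper ones are next to the upper end.

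Now every edge passes between the upper and the lower part at most once. We cut those which do, and we let $z$ be the set of cut points. A cut point is labeled $V$ or $M_c$ if the edge is directed towards the upper part, and $V^{\vee}$ or $M_c^{\vee}$ otherwise. Here $c$ is the index which the cable has reached at the cut. We obtain diagrams $u \colon z \rightarrow a$ and $g \colon x \rightarrow z \otimes y$ with $f=\pm (u \otimes \id_y) g$.

Neither $u$ nor $g$ has a string or cable with both ends in $z$. An upper vertex has the same legs and cable ends in $a$ as before, so it belongs to $a$ in $u$, and hence not to $z$. The legs and cable ends which a lower vertex has in $z$ correspond to those which it had in $a$, so it does not belong to $z$ in $g$. Thus $z$ is reduced in both $u$ and $g$.

Conversely, suppose that $z$ is reduced in both $u$ and $g$, and let $f$ be their composite. Then every edge of $f$ meets $z$ at most once. The comparison of legs and cable ends in the previous paragraph applies again. It shows that the vertices of $f$ which belong to $a$ are exactly those of $u$. Cutting $f$ therefore recovers the shapes of $u$ and $g$, up to a bijection of $z$.

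Finally, distinct points of $z$ lie on distinct edges of $f$, and an edge is determined by its ends in $x \sqcup a \sqcup y$. It follows that $\Aut(z)$ acts freely on the pairs of shapes. This gives the asserted basis.
\end{proof}

\begin{cor}\label{cor:factorization}
Let $\ca{R}(x;z,w)$ be the span of the diagrams $x \rightarrow z \otimes w$ in which each of $x$, $z$, and $w$ is reduced. Then composition gives isomorphisms
\begin{equation}\label{eqn:triangular}
\ca{B}(x,a) \cong \bigoplus_z \ca{U}(z,a) \otimes_{\Aut(z)} \ca{L}(x,z)
\end{equation}
and
\begin{equation}\label{eqn:flat}
\ca{U}(x,a \otimes b) \cong \bigoplus_{z,w} \bigl(\ca{U}(z,a) \otimes \ca{U}(w,b)\bigr) \otimes_{\Aut(z) \times \Aut(w)} \ca{R}(x;z,w)
\end{equation}
which are natural in $a, b \in \ca{U}$.
\end{cor}

\begin{proof}
The first isomorphism is the case of Lemma~\ref{lemma:cutting} where $y$ is empty. By Lemma~\ref{lemma:composition}, the isomorphism of Lemma~\ref{lemma:cutting} restricts to the spans of the diagrams in which any given subsets of $x \sqcup y$ are reduced. We apply this first to $a$, keeping $x$ reduced, and then to $b$, keeping $x$ and $z$ reduced. This gives the second isomorphism. Naturality is clear since both are given by composition.
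\end{proof}

We write $x \prec y$ if there is an upward diagram $x \rightarrow y$ or a downward diagram $y \rightarrow x$ which is not a bijection. Let $<$ be the transitive closure of this relation.

\begin{lemma}\label{lemma:order}
The relation $<$ is a strict partial order on isomorphism classes of words. For each $y$ there are only finitely many classes $x<y$. If $y$ is light, then so is every $x<y$.
\end{lemma}

\begin{proof}
Let $h(x)$ and $l(x)$ be the numbers of heavy and light letters of $x$. Let $q(x)$ be the sum of the integers $\sum_d c(d)$, taken over the indices $c$ of the heavy letters of $x$. We order the pairs
\[
\|x\| = \bigl(h(x),\, 2l(x)-q(x)\bigr)
\]
lexicographically. They are invariant under duality.

Let $u \colon x \rightarrow y$ be an upward diagram which is not a bijection. Then $h(x) \leq h(y)$, which proves the last assertion. If $h(x)=h(y)$, then every cable joins $x$ to $y$. In this case the second coordinate of $\|y\|-\|x\|$ is the sum of $4$ for each string with both ends in $y$ and of $n_y(v)-n_x(v)>0$ for each vertex $v$. Thus $\|x\|<\|y\|$ in all cases, and $<$ is a strict partial order.

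A vertex on a cable which joins $x$ to $y$ has at least half of its legs in $y$. The degrees of these vertices therefore add up to at most $2l(y)$. The degrees of the other vertices are determined by the indices of the ends of their cables, which lie in $y$. Every light end in $x$ is a leg or is joined to $y$ by a string. For given $y$, this leaves finitely many possibilities for $x$. By duality, there are only finitely many $x \prec y$.

By K\"onig's lemma it remains to exclude an infinite chain $y_0 \succ y_1 \succ \cdots$. We may assume that $h(y_i)$ is constant. Then $l(y_i)$ is non-increasing, again because each vertex has at least half of its legs in the larger word. Hence only vertices of degree at most $2l(y_0)$ occur, and the indices change only in the coordinates $d \leq 2l(y_0)$. Since these coordinates take values in $\{-1,0,1\}$, the chain meets only finitely many isomorphism classes. This contradicts the fact that $\|y_i\|$ is strictly decreasing.
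\end{proof}

\subsection{Standard and costandard complexes}\label{section:complexes}

We adjoin to each of $\ca{B}$, $\ca{U}$, and $\ca{L}$ the images of the idempotents in the group algebras $k[\Aut(y)]$, as well as finite direct sums, and we keep the same notation for the results. The three categories still have the same objects, $\ca{B}$ is still rigid symmetric monoidal, and Corollary~\ref{cor:factorization} extends by additivity. Let $\ca{K}$ be the bounded homotopy category of $\ca{B}$. It is a rigid symmetric monoidal triangulated category.

Let $\Lambda$ be the set of pairs $\lambda=(y,\varepsilon)$, where $y$ runs through the isomorphism classes of words and $\varepsilon$ through the primitive idempotents of $k[\Aut(y)]$, one for each irreducible representation. We regard $\lambda$ as an object of $\ca{B}$. Every object is a finite direct sum of these. We write $\mu<\lambda$ if the underlying words satisfy this relation.

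A \emph{finite presheaf} on $\ca{U}$ is a contravariant functor to finite dimensional vector spaces which vanishes on all but finitely many isomorphism classes of words. By Lemma~\ref{lemma:order}, the projective presheaf $\ca{U}(-,\lambda)$ is finite. Its quotient by the diagrams which are not bijections is a simple presheaf $S_{\lambda}$. It takes the value $\varepsilon k[\Aut(y)]$ at $y$ and vanishes on words not isomorphic to $y$.

Every finite presheaf has a finite filtration with quotients of the form $S_{\lambda}$, since its value at a minimal word of its support is a subpresheaf. The kernel of $\ca{U}(-,\lambda) \rightarrow S_{\lambda}$ is supported on words $x<y$. By induction and the horseshoe lemma, there is a bounded complex
\[
\nabla_{\lambda} = (\cdots \rightarrow \nabla_{\lambda}^{-2} \rightarrow \nabla_{\lambda}^{-1} \rightarrow \lambda)
\]
in $\ca{U}$ such that $\ca{U}(-,\nabla_{\lambda})$ is a resolution of $S_{\lambda}$, and whose terms in negative degrees are sums of objects $\mu<\lambda$. In the same way we get a bounded complex
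\[
\Delta_{\lambda} = (\lambda \rightarrow \Delta_{\lambda}^{1} \rightarrow \Delta_{\lambda}^{2} \rightarrow \cdots)
\]
in $\ca{L}$ such that $\ca{L}(\Delta_{\lambda},-)$ resolves the simple quotient of $\ca{L}(\lambda,-)$, and whose terms in positive degrees are sums of objects $\mu<\lambda$.

We regard both complexes as objects of $\ca{K}$. Since projective resolutions are unique up to homotopy, duality interchanges the families $(\Delta_{\lambda})$ and $(\nabla_{\lambda})$, up to a permutation of $\Lambda$.

\begin{lemma}\label{lemma:orthogonal}
For every object $x$ of $\ca{B}$ and $m \neq 0$ we have $\ca{K}(x,\nabla_{\lambda}[m])=0$. Moreover,
\[
\ca{K}(\Delta_{\mu},\nabla_{\lambda}[m]) \cong
\begin{cases}
k & \text{if $\mu=\lambda$ and $m=0$,}\\
0 & \text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
By Formula~\eqref{eqn:triangular} we have an isomorphism of complexes
\[
\ca{B}(x,\nabla_{\lambda}) \cong \bigoplus_z \ca{U}(z,\nabla_{\lambda}) \otimes_{\Aut(z)} \ca{L}(x,z).
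\]
The group algebras are semisimple, and $\ca{U}(z,\nabla_{\lambda})$ resolves $S_{\lambda}(z)$. The inclusion of $\ca{L}(x,\lambda)$ in degree zero is therefore a quasi-isomorphism
\[
\ca{L}(x,\lambda) \rightarrow \ca{B}(x,\nabla_{\lambda}).
\]
This proves the first claim.

The inclusion is natural in $x \in \ca{L}$. Applying it to the terms of the bounded complex $\Delta_{\mu}$, we find that $\ca{K}(\Delta_{\mu},\nabla_{\lambda}[m])$ is the $m$-th cohomology of $\ca{L}(\Delta_{\mu},\lambda)$. By construction of $\Delta_{\mu}$, this vanishes unless $m=0$ and we have $\mu=(y,\varepsilon')$ and $\lambda=(y,\varepsilon)$ for the same word $y$. In that case it equals $\varepsilon k[\Aut(y)] \varepsilon'$, which is $k$ if $\mu=\lambda$ and zero otherwise.
\end{proof}

\begin{lemma}\label{lemma:tensor}
The object $\nabla_{\lambda} \otimes \nabla_{\mu}$ of $\ca{K}$ is an iterated extension of objects $\nabla_{\nu}$, without shifts.
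\end{lemma}

\begin{proof}
Note that $\nabla_{\lambda} \otimes \nabla_{\mu}$ is a bounded complex in $\ca{U}$. By Formula~\eqref{eqn:flat}, the complex $\ca{U}(x,\nabla_{\lambda} \otimes \nabla_{\mu})$ is isomorphic to
\[
\bigoplus_{z,w} \bigl(\ca{U}(z,\nabla_{\lambda}) \otimes \ca{U}(w,\nabla_{\mu})\bigr) \otimes_{\Aut(z) \times \Aut(w)} \ca{R}(x;z,w).
\]
The K\"unneth formula and semisimplicity of the group algebras show that its cohomology is concentrated in degree zero. Thus $\ca{U}(-,\nabla_{\lambda} \otimes \nabla_{\mu})$ is a projective resolution of a finite presheaf.

We filter this presheaf with quotients $S_{\nu}$. By the horseshoe lemma and the Yoneda lemma, $\nabla_{\lambda} \otimes \nabla_{\mu}$ is an iterated extension of the corresponding complexes $\nabla_{\nu}$ in the bounded homotopy category of $\ca{U}$. The same is then true in $\ca{K}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:envelope}}\label{section:heart}

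The following lemma is a standard fact about exceptional collections (compare \cite[\S 2.1]{BEZ}). We recall how it follows from the gluing of $t$-structures.

\begin{lemma}\label{lemma:gluing}
Let $\Delta_1, \ldots, \Delta_r$ and $\nabla_1, \ldots, \nabla_r$ be objects of a triangulated category $\ca{T}$. Let $\ca{T}_j$ be the triangulated subcategory generated by $\Delta_1, \ldots, \Delta_j$. Suppose that $\ca{T}_r=\ca{T}$ and that the following conditions hold.
\begin{enumerate}
\item[(i)] The space $\ca{T}(\Delta_i,\nabla_j[m])$ is $k$ if $i=j$ and $m=0$, and zero otherwise.
\item[(ii)] For each $j$ there is a morphism $\Delta_j \rightarrow \nabla_j$ whose cone lies in $\ca{T}_{j-1}$.
\end{enumerate}
Then the subcategories
\begin{align*}
\ca{T}^{\leq 0} &= \{X \mid \ca{T}(X,\nabla_j[m])=0 \text{ for all $j$ and all $m<0$}\},\\
\ca{T}^{\geq 0} &= \{X \mid \ca{T}(\Delta_j,X[m])=0 \text{ for all $j$ and all $m<0$}\}
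\end{align*}
form a $t$-structure, and $\ca{T}^{\geq 0}$ consists of the iterated extensions of the objects $\nabla_j[-m]$ with $m \geq 0$. Every object of the heart has finite length, and the objects of the heart which lie in $\ca{T}_j$ form a Serre subcategory.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. By (ii), $\ca{T}_j$ is also generated by $\nabla_1, \ldots, \nabla_j$. By (i), there are no non-zero morphisms from $\Delta_r$ to objects of $\ca{T}_{r-1}$, or from objects of $\ca{T}_{r-1}$ to $\nabla_r$. It follows that the graded endomorphism rings of $\Delta_r$ and $\nabla_r$ are equal to $k$. Every $X \in \ca{T}$ therefore sits in distinguished triangles
\[
\Delta_r \otimes E \rightarrow X \rightarrow X' \quad \text{and} \quad X'' \rightarrow X \rightarrow \nabla_r \otimes E,
\]
where $X', X'' \in \ca{T}_{r-1}$ and $E$ is the finite dimensional graded vector space with $E^m=\ca{T}(\Delta_r,X[m])$.

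In other words, $\ca{T}$ is a recollement of $\ca{T}_{r-1}$ and the bounded derived category of finite dimensional vector spaces. By \cite[Th\'eor\`eme~1.4.10]{BBD}, the $t$-structures on these two categories glue. An object $X$ lies in $\ca{T}^{\leq 0}$ if and only if $E$ and $X'$ are in degrees $\leq 0$, and it lies in $\ca{T}^{\geq 0}$ if and only if $E$ and $X''$ are in degrees $\geq 0$. This is equivalent to the conditions in the statement, and the second triangle gives the description of $\ca{T}^{\geq 0}$ by extensions.

On the heart, $X \mapsto E$ is an exact functor. Its kernel is the heart of $\ca{T}_{r-1}$, which is thus a Serre subcategory. Every object of the heart has a largest subobject and a largest quotient in this subcategory, namely $H^0(X'')$ and $H^0(X')$. In an ascending or descending chain of subobjects, the dimension of $E$ is eventually constant. From then on, the chain is determined by a chain in such a largest subobject or quotient of a fixed object. It stabilizes by the induction hypothesis.
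\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:envelope}]
Let $\Omega$ be a finite set of isomorphism classes of words which is downward closed for $<$, and let $\ca{K}_{\Omega}$ be the triangulated subcategory of $\ca{K}$ generated by the $\lambda \in \Lambda$ whose word lies in $\Omega$. We list these $\lambda$ in an order which refines $<$. The cone of the composite $\Delta_{\lambda} \rightarrow \lambda \rightarrow \nabla_{\lambda}$ is built from objects $\mu<\lambda$. Together with Lemma~\ref{lemma:orthogonal}, this shows that Lemma~\ref{lemma:gluing} applies to $\ca{K}_{\Omega}$.

By Lemma~\ref{lemma:order}, $\ca{K}$ is the directed union of the categories $\ca{K}_{\Omega}$. If the word of $\lambda$ is not in $\Omega$, then there are no non-zero morphisms from $\Delta_{\lambda}$ to $\ca{K}_{\Omega}$ or from $\ca{K}_{\Omega}$ to $\nabla_{\lambda}$. The $t$-structures are therefore compatible, and they define a $t$-structure on $\ca{K}$. Let $\ca{D}$ be its heart. For $\Omega \subseteq \Omega'$ we can list the elements belonging to $\Omega$ first, so $\ca{D} \cap \ca{K}_{\Omega}$ is a Serre subcategory of $\ca{D}$. In particular, every object of $\ca{D}$ has finite length.

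Since $\ca{K}^{\geq 0}$ consists of the iterated extensions of the objects $\nabla_{\lambda}[-m]$ with $m \geq 0$, Lemma~\ref{lemma:tensor} shows that it is closed under tensor products. Duality interchanges $\ca{K}^{\geq 0}$ and $\ca{K}^{\leq 0}$, so the latter is closed under tensor products as well. Every word lies in $\ca{K}^{\leq 0}$ by Lemma~\ref{lemma:orthogonal}, hence by duality in $\ca{D}$. Thus $\ca{D}$ is a rigid symmetric monoidal abelian category which contains $\ca{B}$ as a full symmetric monoidal subcategory. Its unit has endomorphism ring $k$, so $\ca{D}$ is pretannakian.

Let $\ca{D}_0$ be the union of the categories $\ca{D} \cap \ca{K}_{\Omega}$ where $\Omega$ consists of light words. It is a Serre subcategory of $\ca{D}$. By Lemma~\ref{lemma:order} it contains all light words, hence the category $\Rep(\GL_t)$ of direct summands of their finite direct sums. It remains to show that it contains nothing else.

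An object $X \in \ca{D}_0$ is represented by a bounded complex in the semisimple category $\Rep(\GL_t)$. In the homotopy category of the idempotent completion of $\ca{B}$, which contains $\ca{K}$ as a full subcategory, we thus have $X \cong \bigoplus_i X_i[-i]$ with $X_i \in \Rep(\GL_t)$. For every light word $x$ and every $m<0$, the spaces $\ca{K}(x,X[m])$ and $\ca{K}(X,x[m])$ vanish, because $x$ and $X$ lie in the heart. This implies that $X_i=0$ for $i \neq 0$, so $X$ is a direct summand of a finite direct sum of light words.
\end{proof}

\section{Applications}\label{section:applications}

\subsection{A simple algebra which is not artinian}

Let $V'$ be the generating object of $\Rep(\GL_{t-1})$, and let
\[
G \colon \Rep(\GL_t) \rightarrow \Rep(\GL_{t-1})
\]
be the restriction functor, so that $GV=V' \oplus \one$. We write $G_{\ast}$ for the right adjoint of its extension to ind-objects, and we let $B=G_{\ast}(\one)$.

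We use the following result of Sch\"appi (see \cite[Proposition~3.8]{SCH}), which we state only for categories of ind-objects in tensor categories. If the right adjoint $G_{\ast}$ of a tensor functor $G$ is faithful and right exact, then the target of $G$ is equivalent to the category of $G_{\ast}(\one)$-modules as a symmetric monoidal category, in such a way that $G$ becomes the free module functor.

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
The functor $G_{\ast}$ is exact because $\Rep(\GL_{t-1})$ is semisimple. It is faithful because every object of $\Rep(\GL_{t-1})$ is a direct summand of an object in the image of $G$. The category of $B$-modules in $\Ind\bigl(\Rep(\GL_t)\bigr)$ is therefore equivalent to $\Ind\bigl(\Rep(\GL_{t-1})\bigr)$. It follows that $B$ is simple, artinian, and absolutely flat in $\Ind\bigl(\Rep(\GL_t)\bigr)$, and that $B$ is a direct summand of the module $B \otimes V$.

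The projections $GV \rightarrow \one$ and $GV^{\vee} \rightarrow \one$ induce a morphism of algebras
\[
\pi \colon \Sym(V \oplus V^{\vee}) \rightarrow B.
\]
Let $x$ be a light word. The evaluation of $V'$ is the difference between the evaluation of $GV$ and the product of the two projections. The space $\Hom(x,B) \cong \Hom(Gx,\one)$ is thus spanned by the morphisms which apply the evaluation of $GV$ to some pairs of letters and the projections to all other letters. Each of these factors through $\pi$. By semisimplicity, $\pi$ is an epimorphism, so $B$ is finitely generated.

We now regard $B$ as an algebra in $\Ind(\ca{D})$. Since $\Rep(\GL_t)$ is closed under subquotients in $\ca{D}$, the object $B$ has no new subobjects, and the algebra is still simple. For a simple object $S \in \ca{D}$, the space $\Hom(S,B)$ is isomorphic to $\Hom(GS,\one)$ if $S$ lies in $\Rep(\GL_t)$, and it is zero otherwise. By induction on the length, $\Hom(X,B)$ is finite dimensional for all $X \in \ca{D}$. Finally, $B$ is not artinian by Part~(ii) of Theorem~\ref{thm:main}.
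\end{proof}

\subsection{Extending tensor functors}

The second application shows that pretannakian categories cannot be amalgamated over a common tensor category, even if it is semisimple and is a tensor subcategory of one of them.

\begin{cor}\label{cor:amalgamation}
Let $G \colon \Rep(\GL_t) \rightarrow \ca{C}$ be a tensor functor such that $\Hom(\one,GV^{\otimes n}) \neq 0$ for some $n \geq 1$. Then there is no pretannakian category $\ca{E}$ with tensor functors $F \colon \ca{D} \rightarrow \ca{E}$ and $H \colon \ca{C} \rightarrow \ca{E}$ such that the restriction of $F$ to $\Rep(\GL_t)$ is isomorphic to $HG$.

This applies in particular to the restriction functors to Deligne's categories $\Rep(\GL_{t-1})$, $\Rep(\mathrm{O}_t)$, and $\Rep(S_t)$.
\end{cor}

\begin{proof}
Since $H$ is faithful, we would obtain a non-zero morphism $\one \rightarrow FV^{\otimes n}$, contrary to Part~(i) of Theorem~\ref{thm:main}. For the three restriction functors we can take $n=1$, $n=2$, and $n=1$ respectively.
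\end{proof}

\begin{rmk}
The category $\ca{D}$ uses infinitely many generators $M_c$, and the proof of Proposition~\ref{prop:chain} uses vertices of unbounded degree. It applies only to vectors in the tensor powers of $V$. In particular, it says nothing about new endomorphisms or general new subobjects of $V$, which one would have to exclude in order to construct an incompressible category containing $\Rep(\GL_t)$.
\end{rmk}

\end{document}
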